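\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\tv{\mathrm{TV}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\epsilon}

\begin{document}

\title{Carries, Shuffling, and Cutoff for Descent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positions of the carries when $n$ random numbers are added base $b$ are distributed as the descent set of a deck of $n$ cards after repeated $b$-shuffles. Diaconis and Fulman showed that this set needs at least $\frac12\log_b n$ and at most $\log_b n$ steps to become random. We prove cutoff at $\frac12\log_b n$ and find the asymptotic total variation distance at all times, for every base and every starting pattern of carries. The profile is Gaussian, with a constant strictly larger than the one for the number of carries. An ordered deck is asymptotically the worst start. We also show that the relative orders of all runs of $m$ consecutive cards have cutoff at $\log_b(m\sqrt n)$, for every $2\le m\le n$.
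\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Diaconis and Fulman \cite{DF} identified the carries in the base $b$ addition of $n$ numbers with the descents of $n$ riffle shuffled cards. They proved that the \emph{number} of descents mixes in $\frac12\log_b n$ steps, and that $\log_b n$ steps suffice for the whole descent \emph{set}. This paper closes the gap and gives the exact shape of the convergence. We begin with the pattern of carries, then describe its shuffling versions, and then state the results.

\subsection{Carries}

Add $587$, $246$, $938$, $925$ one at a time, keeping the last one, two and three digits of the running total:
\[
\begin{array}{r|rrr}
587&7&87&587\\
246&3&33&833\\
938&1&71&771\\
925&6&96&696\\ \hline
\text{pattern}&{-}{-}{+}&{-}{+}{+}&{+}{-}{-}
\end{array}
\]
An addition carries out of the $r$th column exactly when the last $r$ digits of the total go down. We write $-$ for a carry and $+$ for no carry. The totals carried out of the three columns are $2,1,2$, the numbers of minus signs.

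With $n$ summands having independent uniform base $b$ digits, the successive patterns form a Markov chain on $\{+,-\}^{n-1}$. Counting minus signs gives Holte's carries chain \cite{Ho}. To start from a pattern $\eps$, put an extra $1$ into the units column along with summand $i+1$ whenever $\eps_i=-$. Set $k=b^r$. The running totals $Y_1,\dots,Y_n$ mod $k$ are independent and uniform on $\{0,\dots,k-1\}$, and the pattern after $r$ steps is
\begin{equation}\label{model}
w_i=\begin{cases}\operatorname{sgn}(Y_{i+1}-Y_i)&\text{if }Y_{i+1}\ne Y_i,\\ \eps_i&\text{if }Y_{i+1}=Y_i.\end{cases}
\end{equation}
Let $P_{k,\eps}$ be the law of $w$, and write $P_{k,+}$ when all $\eps_i=+$. The stationary law $\pi$ is that of the pattern of ascents ($+$) and descents ($-$) of a uniform permutation. This description of carries is developed in \cite{DF2,BDF}.

\subsection{Shuffling}

In a $k$-shuffle one draws independent uniform labels $Y_1,\dots,Y_n$ from $\{0,\dots,k-1\}$ and cuts the deck into consecutive piles, pile $y$ having as many cards as there are labels equal to $y$. The $i$th card of the new deck is the top card remaining in pile $Y_i$. Bayer and Diaconis \cite{BD} showed that $r$ successive $b$-shuffles make one $b^r$-shuffle. Starting from the identity, the pattern of the shuffled deck has law $P_{k,+}$.

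There are two ways to start elsewhere. One is to apply a $k$-shuffle to an arbitrary deck $\sigma$. Call the law of the resulting pattern $R_{k,\sigma}$. Pang \cite{Pa} showed that this gives a Markov chain on descent sets and found its eigenfunctions.

The other uses inverse shuffles. Card $i$ begins in position $\sigma(i)$, and the cards are sorted lexicographically by $(Y_i,\sigma(i))$. Given a graph $G$ on $\{1,\dots,n\}$, orient each edge toward the card that ends up later. Athanasiadis and Diaconis \cite{AD} showed that this orientation is a Markov chain. Write $P^G_{k,\sigma}$ for its law and $\pi^G$ for its stationary law, the orientation induced by a uniform permutation. For the path $1,2,\dots,n$ we recover \eqref{model}, with $\eps$ the pattern of $\sigma$. When $\sigma$ is the identity, $P^G_{k,\sigma}$ also describes the comparisons between positions $i\sim j$ after an ordinary $k$-shuffle.

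The known bounds are as follows. Theorem 3.2 of \cite{DF} bounds $\|P_{k,+}-\pi\|_\tv$ by $\frac12(e^{n^2/2k^2}-1)^{1/2}$. In \cite{AD} the distance $\|P^G_{k,\sigma}-\pi^G\|_\tv$ is bounded by $e(G)/k$, where $e(G)$ is the number of edges. Both require $k\gg n$ for the descent set, and we know of no better earlier bound. For the number of carries started at $0$, Theorems 3.3 and 3.4 of \cite{DF} show that $k\gg\sqrt n$ is necessary and sufficient.

\subsection{The results}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put
\[
\Psi(x)=2\Phi(x/2)-1,
\]
the total variation distance between Normal$(0,1)$ and Normal$(x,1)$.

\begin{theorem}\label{main}
There is a constant $I$, with $3.06<I\le4$, such that the following hold as $n\to\infty$, uniformly in $k\ge2$.
\begin{enumerate}
\item Uniformly in the starting pattern $\eps$,
\[
\|P_{k,\eps}-\pi\|_\tv=(1+o(1))\,\Psi\big(\sqrt{v(\eps)}/k\big).
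\]
Here $v$ is the quadratic form defined in \eqref{vdef}. It satisfies
\[
\tfrac35(n-1)\le v(\eps)\le v(+)=(I+o(1))\,n.
\]
\item For ordinary shuffles of an arbitrary deck,
\[
\max_\sigma\|R_{k,\sigma}-\pi\|_\tv=\Psi\big(\sqrt{In}/k\big)+o(1).
\]
\end{enumerate}
\end{theorem}

So both chains have cutoff at $\frac12\log_b n$ with a bounded window, and for both the identity is asymptotically the worst start. If $b^r\sim c\sqrt n$, the distance from the identity tends to $\Psi(\sqrt I/c)$. For the number of carries, the argument of \cite[Th.~3.4]{DF} gives $\Psi(\sqrt3/c)$. Since $I>3$, the positions of the carries hold strictly more information than their number.

Section \ref{sec2} breaks a shuffle into independent shuffles of small clusters. Section \ref{sec3} deduces bounds valid for all $n$: the explicit bound $\sqrt{2(n-1)/(k^2-1)}$ from the identity, and a bound for every graph. Section \ref{sec4} studies $v$ and $I$. The two parts of Theorem \ref{main} are proved in Sections \ref{sec5} and \ref{sec6}. The use of subcritical clusters is in the spirit of information percolation \cite{LS}. The passage from clusters to the observed pattern is a problem of the kind studied by Le Cam and Yang \cite{LY}. No results from those two papers are needed.

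\section{Colors and Clusters}\label{sec2}

This section writes the shuffle measure as a product over clusters. Let $U_1,\dots,U_n$ be independent uniforms on $[0,1]$, and let $S$ be their pattern, so $S_i=\operatorname{sgn}(U_{i+1}-U_i)$ and $S$ has law $\pi$. Until Section \ref{sec6}, $\E$ and $\|\cdot\|_2$ refer to these variables. The letter $C$ denotes absolute constants, and subscripts on $O(\cdot)$ show any further dependence.

For probability densities $f,g$, let $H(f,g)=\|\sqrt f-\sqrt g\|_2$ be the Hellinger distance. It bounds total variation, it does not increase when $f,g$ are replaced by conditional expectations, and $H^2$ is subadditive over independent factors. Relative entropy $D$ satisfies $2\|\cdot\|_\tv^2\le D\le\log(1+\chi^2)$.

Fix $G$ and $\sigma$. Split $\{0,\dots,k-1\}$ into intervals of sizes $k_1,\dots,k_q$, called \emph{colors}, and give vertex $i$ the color of $\lfloor kU_i\rfloor$. Delete the edges whose ends have different colors. The components that remain are the \emph{clusters}. For a cluster $B$, let $\ell=|B|$ and let $k_B$ be the size of its color. List the vertices of $B$ in increasing order of $U_i$, and let $d_B$ be the number of descents in the corresponding list of values $\sigma(i)$. Set
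\begin{equation}\label{hB}
h_B=\prod_{j=0}^{\ell-1}\Big(1+\frac{j-d_B}{k_B}\Big).
\end{equation}

\begin{lemma}\label{cluster}
Let $O$ be the orientation of $G$ induced by the $U_i$. The density of $P^G_{k,\sigma}$ with respect to $\pi^G$ is $\E[\prod_Bh_B\mid O]$. Given the colors, the $h_B$ are independent with mean one, and
\begin{equation}\label{hell}
H(h_B,1)^2\le \ell^4/k_B^2.
\end{equation}
\end{lemma}

\begin{proof}
Color the vertices by the $Y_i$ instead. The colors have the same law, and in both models they determine the orientation of the edges between clusters. Given the colors, the relative orders in different clusters are independent. For the $U_i$ they are uniform. For the $Y_i$, a given order of $B$ arises when the labels increase weakly along it, and strictly at the $d_B$ descents. As in \cite{BD}, this has chance $\binom{\ell+k_B-d_B-1}{\ell}/k_B^\ell=h_B/\ell!$. This proves everything but \eqref{hell}.

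Put $a=\binom\ell2/k_B$. If $a\le1$, the factors in \eqref{hB} are nonnegative and decrease with $d_B$. Hence $1-a\le h_B\le e^a\le1+2a$, and $H^2\le4a^2$. If $a>1$, then $H^2\le2\le4a^2$.
\end{proof}

On the path we use two colors, with $k_1=\lceil k/2\rceil$ and $k_2=\lfloor k/2\rfloor$. Then $1/3\le k_B/k\le2/3$, and the clusters are intervals whose lengths have geometric tails. Under $P_{k,\eps}$, given the colors, the patterns inside the clusters are independent with laws $P_{k_B,\eps|_B}$.

The next bound is contained in the proof of \cite[Th.~3.2]{DF}. We will apply it to clusters.

\begin{lemma}\label{rsk}
For all $n$ and $k$, $\ \sum_wP_{k,+}(w)^2/\pi(w)\le\prod_{i=1}^{n-1}(1+i/k^2)$.
\end{lemma}

\begin{proof}
The pattern is a function of the RSK recording tableau. A tableau of shape $\lambda$ has chance $s_\lambda(1/k,\dots,1/k)$ after a $k$-shuffle and $f_\lambda/n!$ under the uniform law, where $f_\lambda$ counts the standard tableaux of that shape. Since $\chi^2$ does not increase under maps, the sum is at most $n!\sum_{|\lambda|=n}s_\lambda(1/k,\dots,1/k)^2$. By the Cauchy identity this equals the stated product.
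\end{proof}

\section{Rates of Convergence}\label{sec3}

The bounds of this section hold for every $n$. The first already gives the rate $\frac12\log_bn$ for the descent set. It also bounds the distance for the number of carries, with explicit constants and without the term $B/\sqrt n$ of \cite[Th.~3.4]{DF}.

\begin{theorem}\label{explicit}
For $n,k\ge2$, $\ \|P_{k,+}-\pi\|_\tv\le\sqrt{2(n-1)/(k^2-1)}$.
\end{theorem}

\begin{proof}
Reveal the colors. By Lemma \ref{rsk}, the pattern in a cluster $B$ has relative entropy at most $\binom{|B|}2/k_B^2$. Let $p_c=k_c/k$. Two sites $i<j$ lie in one cluster of color $c$ with chance $p_c^{j-i+1}$. Therefore
\[
D(P_{k,+}\|\pi)\le\sum_{c=1}^2\sum_{i<j}\frac{p_c^{j-i+1}}{k_c^2}
\le\frac{n-1}{k^2}\sum_{c=1}^2\frac1{1-p_c}=\frac{n-1}{k_1k_2}\le\frac{4(n-1)}{k^2-1}.
\]
Now use $2\|\cdot\|_\tv^2\le D$.
\end{proof}

\begin{theorem}\label{graph}
Let $G$ have maximum degree $\Delta$, and suppose it contains $t\ge1$ disjoint cliques of size $m\ge2$. Then for every $k$ and $\sigma$,
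\[
1-C\,\frac{\max(k,m)^2}{tm^3}\le\|P^G_{k,\sigma}-\pi^G\|_\tv\le C\,\frac{\sqrt{\Delta\,e(G)}}{k}.
\]
\end{theorem}

\begin{proof}
For the upper bound let $q=16\Delta$. Since $e(G)\ge\Delta$, we may assume $k\ge q$. Use $q$ colors with sizes between $k/2q$ and $2k/q$. There are at most $4^{\ell-1}$ plane trees with $\ell\ge2$ vertices, and each embeds in $G$ in at most $2e(G)\Delta^{\ell-2}$ ways. This bounds the number of connected sets of size $\ell$. Such a set has a single color with chance at most $(2/q)^{\ell-1}$. Singletons have $h_B=1$, so Lemma \ref{cluster} gives
\[
H\Big(\prod_Bh_B,1\Big)^2\le\frac{4q^2}{k^2}\cdot\frac{2e(G)}{\Delta}\sum_{\ell\ge2}\frac{\ell^4}{2^{\ell-1}}\le C\,\frac{\Delta\,e(G)}{k^2}.
\]

For the lower bound, the orientation determines the order of each clique. So it determines the descent count $d$ of that clique, defined as $d_B$ was. The $t$ counts are independent under both laws. After shuffling, each has density $h(d)=\prod_{j=0}^{m-1}(1+(j-d)/k)$ with respect to the Eulerian distribution, and $h(d+1)\le\frac k{k+m}h(d)$. Put $\lambda=\log(1+m/\max(k,m))\le\log2$. Then $h(d)e^{\lambda d}$ is nonincreasing. Hence the sum $T$ of the counts is stochastically smaller than a variable with the stationary law of $T$ tilted by $e^{-\lambda T}$.

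The Eulerian polynomials have real zeros, so under $\pi^G$ the variable $T$ is distributed as a sum of independent Bernoulli variables (see \cite{Pi}). Its variance is $V=t(m+1)/12$. Tilting by $e^{-uT}$ with $0\le u\le\log2$ changes each Bernoulli variance by a factor between $1/2$ and $2$. Thus the tilt by $e^{-\lambda T}$ has variance at most $2V$ and lowers the mean by at least $\lambda V/2$. Chebyshev's inequality at the midpoint shows that the distance is at least $1-48/(\lambda^2V)$. Finally, $\lambda\ge m/(2\max(k,m))$.
\end{proof}

Join $i$ to $j$ when $0<|i-j|<m$. The orientation of this graph records the relative order of every run of $m$ consecutive cards. Here $\Delta\le2m$, $e(G)\le nm$ and $t=\lfloor n/m\rfloor\ge n/2m$.

\begin{cor}\label{window}
For this graph, for all $2\le m\le n$ and every $k$ and $\sigma$,
\[
1-C\,\frac{\max(k,m)^2}{nm^2}\le\|P^G_{k,\sigma}-\pi^G\|_\tv\le C\,\frac{m\sqrt n}{k}.
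\]
Thus there is cutoff at $\log_b(m\sqrt n)$ with a bounded window.
\end{cor}

\begin{rem}
The case $m=n$ is the rate $\frac32\log_bn$ of \cite{BD}, and $m=2$ is the descent set. The latter bounds the distance for Holte's chain from any state by $C\sqrt n/b^r$, where \cite[Th.~3.3]{DF} has a bound of order $n/b^r$.
\end{rem}

\section{The Score}\label{sec4}

This section studies the first order term of $P_{k,\eps}$ in $1/k$. We use $\pi$ for patterns of any length, and write $w\setminus i$ for $w$ with its $i$th letter deleted. Define
\begin{equation}\label{vdef}
\xi_i(w)=\frac{w_i}2\,\frac{\pi(w\setminus i)}{\pi(w)},\qquad
\Xi_\eps=\sum_{i=1}^{n-1}\eps_i\xi_i,\qquad
v(\eps)=\E\,\Xi_\eps(S)^2.
\end{equation}
We call $\Xi_\eps$ the \emph{score}, and regard it as a random variable by evaluating it at $S$. Write $I_n=v(+)$. For a cluster $B$ of the path, put
\[
\eta_B=\frac k{k_B}\,\ell\Big(\frac{\ell-1}2-d_B\Big).
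\]
Then $|\eta_B|\le\frac32\ell^2$ and $h_B=1+\eta_B/k+O_\ell(k^{-2})$.

\begin{lemma}\label{score}
As $k\to\infty$,
\begin{equation}\label{first}
P_{k,\eps}(w)/\pi(w)=1+\Xi_\eps(w)/k+O_n(k^{-2}).
\end{equation}
Moreover $|\Xi_\eps|\le\binom n2$, and for every $k\ge2$,
\begin{equation}\label{proj}
\Xi_\eps=\E\Big[\sum_B\eta_B\Bigm|S\Big].
\end{equation}
\end{lemma}

\begin{proof}
Take $Y_i=\lfloor kU_i\rfloor$. Up to an event of chance $O_n(k^{-2})$, at most one adjacent pair of labels is tied. If the tie is at $i$, then \eqref{model} puts $\eps_i$ where $S$ has a fair sign, and the other signs agree. The chance of a tie at $i$ only, with the other signs spelling $w\setminus i$, is $\pi(w\setminus i)/k+O_n(k^{-2})$. This gives \eqref{first}.

Replace $(k_1,k_2)$ by $(tk_1,tk_2)$, which changes neither the colors nor the $\eta_B$. Let $t\to\infty$ in Lemma \ref{cluster} and compare with \eqref{first} to get \eqref{proj}. The same argument with a single color gives
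\begin{equation}\label{onecolor}
\Xi_\eps=\E\big[n\big(\tfrac{n-1}2-d\big)\bigm|S\big],
\end{equation}
where $d$ is $d_B$ for $B=\{1,\dots,n\}$. Hence $|\Xi_\eps|\le\binom n2$.
\end{proof}

For a pattern $w$ of length $n-2$, let $w^{i\pm}$ be the result of inserting $\pm$ as the $i$th letter. Directly from \eqref{vdef}, every function $f$ of the pattern satisfies
\begin{equation}\label{insert}
\E[\xi_if]=\frac12\sum_w\pi(w)\big(f(w^{i+})-f(w^{i-})\big).
\end{equation}
In particular $\E\xi_i=0$. The next result explains why the identity is the worst start.

\begin{prop}\label{positive}
For all $i,j$ we have $\E[\xi_i\xi_j]\ge0$. Consequently $v(\eps)\le I_n$. Also $v(\eps)\ge\frac35(n-1)$.
\end{prop}

\begin{proof}
Let $i<j$. By \eqref{insert}, it is enough to show that $\xi_j(w)$ does not decrease when $w_i$ changes from $-$ to $+$. Let $\alpha(x)$ be the chance of the letters of $w$ before $j$, given $U_j=x$. Let $\beta(x)$ be the chance of the letters after $j$, given $U_{j+1}=x$. Put $\gamma(x)=\int_x^1\beta$ if $w_j=+$, and $\gamma(x)=\int_0^x\beta$ if $w_j=-$. Then $\pi(w)=\int\alpha\gamma$ and $\pi(w\setminus j)=\int\alpha\beta$, so
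\[
2\xi_j(w)=\frac{\int\alpha\gamma\cdot(-\log\gamma)'}{\int\alpha\gamma}.
\]
Both $\alpha$ and $\gamma$ are obtained from the constant $1$ by applying the operators $f\mapsto\int_0^xf$ and $f\mapsto\int_x^1f$. These preserve log-concavity, so $(-\log\gamma)'$ is nondecreasing.

In the construction of $\alpha$, changing $w_i$ from $-$ to $+$ replaces some $\int_x^1f$ by $\int_0^xf$. The ratio of the new function to the old is increasing. Both operators preserve the property that a ratio is nondecreasing, since the ratio of the integrals is a weighted average of the original ratio over $[0,x]$ or $[x,1]$. So $\alpha$ is multiplied by a nondecreasing function. The probability density proportional to $\alpha\gamma$ therefore increases stochastically, and $\xi_j$ does not decrease.

For the lower bound, let $T=\sum\eps_iS_i$. By \eqref{insert}, $\E[\Xi_\eps T]=n-1$. We have $\E[S_iS_{i+1}]=-1/3$, and more distant signs are independent, so $\E T^2\le\frac53(n-1)$. Apply the Cauchy--Schwarz inequality.
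\end{proof}

\begin{prop}\label{constant}
The limit $I=\lim I_n/n$ exists and equals $\sup I_n/n$. It satisfies $3.06<I\le4$.
\end{prop}

\begin{proof}
Among $n+n'$ cards, the patterns of the first $n$ and the last $n'$ are independent under both $P_{k,+}$ and $\pi$. By \eqref{first}, the conditional expectation of the score given these two patterns is the sum of their scores. Hence $I_{n+n'}\ge I_n+I_{n'}$, and Fekete's lemma applies.

Letting $k\to\infty$ in Lemma \ref{rsk} shows that $I_\ell\le\binom\ell2$. Take $k_1=k_2$ in \eqref{proj}. By \eqref{onecolor}, the conditional expectation of $\eta_B$ given $S$ and the colors is twice the score of the pattern in $B$. Given the colors, these scores are independent with mean zero. Thus
\[
I_n\le4\,\E\sum_B\binom{|B|}2=4\sum_{i<j}2^{-(j-i)}\le4n.
\]

For the lower bound take $T=\sum_i(10S_i+S_iS_{i+1}S_{i+2})$. A product of $j$ consecutive signs has mean $0$ for odd $j$. For $j=2,4,6$ the means are $-\frac13,\frac2{15},-\frac{17}{315}$, these being alternating sums of Eulerian numbers divided by $(j+1)!$. Products over nonadjacent blocks of signs are independent. It follows that
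\[
\frac{\E T^2}n\to100\Big(1-\frac23\Big)+20\Big(-\frac23+\frac4{15}\Big)+\Big(1+\frac29-\frac{34}{315}\Big)=\frac{2777}{105}.
\]
By \eqref{insert}, $\E[\Xi_+T]/n\to10+3(-\frac13)=9$. The Cauchy--Schwarz inequality gives $I\ge81\cdot105/2777>3.06$.
\end{proof}

\section{The Limit Profile}\label{sec5}

This section proves part (1) of Theorem \ref{main}. The density of $P_{k,\eps}$ is approximated by a product of independent factors, one for each of a sequence of long segments. The key point is that revealing the values at the two ends of a segment adds only a bounded amount of information.

\begin{lemma}\label{forget}
Let $F=\sum_B\eta_B$ for the path on $N$ sites. Uniformly in $N$, $k$ and $\sigma$,
\[
\big\|\E[F\mid S,U_1,U_N]-\E[F\mid S]\big\|_2\le C.
\]
\end{lemma}

\begin{proof}
For an interval $B=[a,a']$ of size $\ell$, let $f_B$ equal $\eta_B$ if $B$ is a cluster and $0$ otherwise. This depends only on the $U_i$ with $a-1\le i\le a'+1$. Put $D_B=\E[f_B\mid S,U_1,U_N]-\E[f_B\mid S]$. Since $B$ has a single color with chance at most $(2/3)^{\ell-1}$,
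\begin{equation}\label{b1}
\|D_B\|_2\le\|f_B\|_2\le C\ell^2(2/3)^{\ell/2}.
\end{equation}

Let $\nu$ be the largest number of disjoint quadruples of consecutive sites with pattern ${+}{-}{+}$ to the left of $a-1$. Define $\nu'$ similarly to the right of $a'+1$. We claim that
\begin{equation}\label{doeblin}
|D_B|\le3\ell^2(2^{-\nu}+2^{-\nu'}).
\end{equation}
This is clear if $\nu$ or $\nu'$ is zero. Otherwise all end values $(U_1,U_N)\in(0,1)^2$ are compatible with $S$. Given $S$ and $U_N$, the sequence $U_1,U_2,\dots$ is an inhomogeneous Markov chain. Across a quadruple with pattern ${+}{-}{+}$, its transition density from $x$ to $z$ is proportional to $K(x,z)\beta(z)$. Here $\beta$ does not depend on $x$, and $K(x,z)$ is the area of $\{(u,u')\in[0,1]^2:x<u,\ u>u',\ u'<z\}$. A uniform point of $[x,1]$ exceeds an independent uniform point of $[0,z]$ with chance at least $1/2$. Hence
\[
\tfrac12(1-x)z\le K(x,z)\le(1-x)z.
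\]
The transition density is therefore at least $\frac12z\beta(z)/\int u\beta(u)\,du$ for every $x$. So two copies of the chain with different values of $U_1$ can be coupled to meet with chance $1/2$ at each quadruple. Changing $U_1$ thus moves $\E[f_B\mid S,U_1,U_N]$ by at most $3\ell^22^{-\nu}$. The same argument from the right handles $U_N$, and \eqref{doeblin} follows.

Fixed disjoint quadruples are independent, and each has pattern ${+}{-}{+}$ with chance $5/24$. So for an absolute constant $\theta<1$,
\begin{equation}\label{b2}
\|D_B\|_2\le C\ell^2(\theta^a+\theta^{N-a'}).
\end{equation}
The geometric mean of the bounds \eqref{b1} and \eqref{b2}, summed over all intervals $B$, is at most an absolute constant.
\end{proof}

Fix $2\le L\le n$, and let $\Gamma$ be the set of multiples of $L$ in $\{1,\dots,n\}$. Removing $\Gamma$ leaves at most $2n/L$ intervals $J$, called \emph{segments}, each with fewer than $L$ sites. Let $S_J$ be the pattern inside $J$, and let $\Xi_J$ be its score for the start $\eps|_J$. The $\Xi_J$ are independent, have mean zero, and are bounded by $L^2/2$. For $k\ge L^2$, define the probability density
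\[
\Lambda^*=\prod_J(1+\Xi_J/k).
\]

\begin{prop}\label{product}
There is $k_0(L)$ such that for all $k\ge k_0(L)$, $n\ge L$ and $\eps$,
\[
H(P_{k,\eps}/\pi,\Lambda^*)\le\frac Ck\sqrt{\frac nL}.
\]
\end{prop}

\begin{proof}
Let $\Lambda=\prod_Bh_B$, so that $P_{k,\eps}/\pi=\E[\Lambda\mid S]$. Let $\Lambda_J$ be the product of the $h_B$ over the clusters contained in $J$, and put $\Lambda^\circ=\prod_J\Lambda_J$. The omitted clusters are those meeting $\Gamma$. The cluster containing a given site has a geometric tail, so \eqref{hell} gives
\begin{equation}\label{s1}
H(\Lambda,\Lambda^\circ)^2\le\frac{Cn}{Lk^2}.
\end{equation}

Let $\mathcal G$ be generated by $S$ and $U_\Gamma=(U_i)_{i\in\Gamma}$. Let $\mathcal G_J$ be generated by the signs that involve a site of $J$ and by the values $U_i$ at the points of $\Gamma$ next to $J$. Each sign involves exactly one segment, and the segments are independent given $U_\Gamma$. Therefore
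\[
\E[\Lambda^\circ\mid\mathcal G]=\prod_J\E[\Lambda_J\mid\mathcal G_J].
\]
Given $U_\Gamma$, this product and $\Lambda^*$ both have independent factors of mean one. Use subadditivity, together with $(\sqrt x-\sqrt y)^2\le2(x-y)^2$ for $y\ge1/2$. Writing $F_J=\sum_{B\subseteq J}\eta_B$, we have $\Lambda_J=1+F_J/k+O_L(k^{-2})$, and so
\begin{equation}\label{s2}
H\big(\E[\Lambda^\circ\mid\mathcal G],\Lambda^*\big)^2\le\frac2{k^2}\sum_J\Big(\big\|\E[F_J\mid\mathcal G_J]-\Xi_J\big\|_2+O_L(1/k)\Big)^2.
\end{equation}

Let $F_J'$ be the sum of the $\eta_B$ over the clusters of $J$ regarded as a path by itself. It differs from $F_J$ only through the first and last clusters, so $\|F_J-F'_J\|_2\le C$. By \eqref{proj}, $\E[F'_J\mid S_J]=\Xi_J$. Let $a,a'$ be the end sites of $J$. Conditionally on $(S_J,U_a,U_{a'})$, the variable $F'_J$ is independent of $\mathcal G_J$. By Jensen's inequality and Lemma \ref{forget},
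\[
\big\|\E[F'_J\mid\mathcal G_J]-\Xi_J\big\|_2\le\big\|\E[F'_J\mid S_J,U_a,U_{a'}]-\Xi_J\big\|_2\le C.
\]
Thus \eqref{s2} is at most $Cn/(Lk^2)$ once $k\ge k_0(L)$. Since $\Lambda^*$ is a function of $S$, conditioning on $S$ in \eqref{s1} and \eqref{s2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (1)]
The claims about $v$ and $I$ are Propositions \ref{positive} and \ref{constant}. They show that $v=v(\eps)$ lies between constant multiples of $n$. Let $v^*=\sum_J\E\Xi_J^2$. Multiply the inequality of Proposition \ref{product} by $k$, and let $k\to\infty$ with $n$ fixed. By \eqref{first},
\[
\Big\|\Xi_\eps-\sum_J\Xi_J\Big\|_2\le C\sqrt{n/L},
\]
so $\sqrt{v^*}=(1+O(L^{-1/2}))\sqrt v$.

Now take any sequences $k=k(n)$ and $\eps=\eps(n)$. Passing to a subsequence, assume that $\sqrt v/k\to x\in[0,\infty]$. If $x=\infty$, the distance tends to $1$ by Corollary \ref{window} with $m=2$, as required.

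If $x<\infty$, then $k\to\infty$. Fix a large $L$. We claim that
\begin{equation}\label{clt}
\tfrac12\E|\Lambda^*-1|\sim\Psi(\sqrt{v^*}/k).
\end{equation}
Suppose first that $x>0$, and pass to a subsequence with $\sqrt{v^*}/k\to y>0$. We have
\[
\log\Lambda^*=\frac1k\sum_J\Xi_J-\frac1{2k^2}\sum_J\Xi_J^2+O_L(n/k^3).
\]
The $\Xi_J$ are bounded and independent, so this converges in law to Normal$(-y^2/2,y^2)$. By bounded convergence, $\frac12\E|\Lambda^*-1|=\E(1-\Lambda^*)_+\to\Psi(y)$.

Suppose next that $x=0$. By orthogonality,
\[
\Big\|\Lambda^*-1-\frac1k\sum_J\Xi_J\Big\|_2^2\le e^{v^*/k^2}-1-\frac{v^*}{k^2}=o(v^*/k^2).
\]
The central limit theorem and uniform integrability give $\frac12\E|\sum_J\Xi_J|\sim\varphi(0)\sqrt{v^*}$. Since $\Psi(y)\sim\varphi(0)y$ as $y\to0$, this proves \eqref{clt}.

By Proposition \ref{product}, $\|P_{k,\eps}-\pi\|_\tv$ differs from $\frac12\E|\Lambda^*-1|$ by $O(L^{-1/2}\sqrt v/k)$. The function $\Psi$ is increasing and concave on $[0,\infty)$ with $\Psi(0)=0$, and $\sqrt v/k$ is bounded. So every limit point of $\|P_{k,\eps}-\pi\|_\tv/\Psi(\sqrt v/k)$ is $1+O_x(L^{-1/2})$. Let $L\to\infty$.
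\end{proof}

\section{Arbitrary Decks}\label{sec6}

This section proves part (2) of Theorem \ref{main}. When an arbitrary deck is shuffled, the way a tie is broken depends on the cards already dealt. We show that this dependence averages out over the piles.

\begin{prop}\label{mixture}
Suppose $n\to\infty$ and $\sqrt n/k\to x<\infty$. Then, uniformly in $\sigma$, the law $R_{k,\sigma}$ is within $o(1)$ in total variation of a mixture of the laws $P_{k,\eps}$.
\end{prop}

We use Stanley's shuffling theorem \cite{St}; see also \cite{GZ}. It states that when sequences with no repeated or common entries are interleaved uniformly at random, the law of the descent set depends only on their lengths and descent sets.

In this section $\E$ refers to the shuffle. Let $\mathbf n=(n_y)$ be the pile sizes, and let $A$ be an independent uniform set of $k_1$ labels. Give position $i$ the first color if $Y_i\in A$ and the second otherwise. The colors are independent, with the same law as before, and define clusters of the path. Given $\mathbf n$ and $A$, renumber the cards, keeping the relative order within each pile, so that each pile is an interval of values and the piles in $A$ have the lowest values. By Stanley's theorem this does not change the law of the pattern. The signs between clusters are now determined by the colors.

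For a cluster $B$ of size $\ell$, let $\mathcal F_B$ be generated by $A$, $\mathbf n$, the colors, and the labels to the left of $B$. Let $N$ be the number of positions with the color of $B$ that lie in $B$ or to its right. Given $\mathcal F_B$, the labels in these $N$ positions form a known multiset in uniformly random order. Let $\rho_B$ be the conditional density, with respect to $\pi$, of the pattern in $B$.

\begin{lemma}\label{crude}
We have
\[
\E[D(\rho_B\|1)\mid\text{\rm colors}]\le C\ell^8\Big(\frac1{k^2}+\frac1{kN^2}\Big),\qquad \E\sum_B\frac{\ell^8}{N^2}\le C.
\]
\end{lemma}

\begin{proof}
If $\ell^3>k_B$, use $D\le\log\ell!\le\ell^2\le\ell^8/k_B^2$. Suppose then that $\ell^3\le k_B$. Let $m_y$ be the multiplicities of the labels in $B$. Put $Z=\prod_ym_y!-1$ and $z=\E[Z\mid\mathcal F_B]$. Given $\mathcal F_B$ and the $m_y$, the relative order of the cards in $B$ is uniform on a set of $\ell!/(Z+1)$ permutations. Hence $1-z\le\rho_B\le1+z$, and $D(\rho_B\|1)\le z^2$.

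Condition on $A$ and the colors, so that the $N$ labels are independent and uniform on $k_B$ values. Then $z$ is the average of $Z$ over all $\ell$-subsets of the $N$ positions. By symmetry $Z$ is independent of any single label, so subsets sharing at most one position give uncorrelated values. Two random subsets share more than one position with chance at most $\ell^4/N^2$. Thus $\E z^2\le(\E Z)^2+\ell^4N^{-2}\,\E Z^2$. Revealing the labels one at a time gives
\[
\E(Z+1)=\prod_{j<\ell}(1+j/k_B),\qquad \E(Z+1)^2\le\prod_{j<\ell}(1+3j^2/k_B).
\]
So $\E Z\le\ell^2/k_B$ and $\E Z^2\le2\ell^3/k_B$, which proves the first bound. For the second, the $j$th cluster from the right has $N\ge j/2$, and its length has a geometric tail.
\end{proof}

Just before position $i$ is dealt, let $t_y(i)$ be $+1$ or $-1$ according as the top two cards of pile $y$ ascend or descend. Set $t_y(i)=0$ if fewer than two cards remain. Let $\bar t_c(i)$ be the average of $t_y(i)$ over the labels of color $c$, and put
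\[
g_i=\E\Big[\frac1k\sum_yt_y(i)\Bigm|\mathbf n\Big].
\]
Each deal changes one pile, so $|g_{i+1}-g_i|\le2/k$. Also $|g_i|\le1$.

\begin{lemma}\label{drift}
Suppose $\sqrt n/k\to x\in(0,\infty)$.
\begin{enumerate}
\item Uniformly in $i$, $c$ and $\sigma$, $\ \E(\bar t_c(i)-g_i)^2=O(1/k)$.
\item The joint law of $\mathbf n$ and the colors is within $o(1)$ in total variation of the product of its marginals.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ is independent of the labels, $\bar t_c(i)$ differs from $k^{-1}\sum_yt_y(i)$ by $O(1/k)$ in mean square. Given $\mathbf n$, the sign $t_y(i)$ is a function of the number $c_y$ of occurrences of $y$ before position $i$. For $y\ne y'$, the conditional law of $(c_y,c_{y'})$ depends only on $(n_y,n_{y'})$. A Binomial$(m,p)$ law is within $p$ of the Poisson law with the same mean \cite{BH}. Hence $(c_y,c_{y'},n_y-c_y,n_{y'}-c_{y'})$ is within $4/k$ in total variation of four independent Poisson variables. For the latter, $c_y$ and $c_{y'}$ are independent given $(n_y,n_{y'})$. It follows that $\E|\operatorname{Cov}(t_y(i),t_{y'}(i)\mid\mathbf n)|=O(1/k)$, which proves (1).

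Let $X=\sum_{y\in A}n_y$, a Binomial$(n,k_1/k)$ variable. Given $\mathbf n$ and $X$, the color sequence is uniform among those with $X$ sites of the first color. So for (2) it is enough to treat the pair $(\mathbf n,X)$. Define $X'$ from the same $\mathbf n$ and an independent copy $A'$ of $A$. Then
\[
\E\sum_j\big(\Prob(X=j\mid\mathbf n)-\Prob(X=j)\big)^2=\Prob(X=X')-\sum_j\Prob(X=j)^2.
\]
Given $A$ and $A'$, the difference $X-X'$ is a sum of $n$ independent steps in $\{-1,0,1\}$, each sign having chance $|A\setminus A'|/k$. This chance is $\frac14+o(1)$ outside an event of probability $O(n^{-2})$, by Hoeffding's inequality. The local central limit theorem shows that both terms on the right are asymptotic to $\varphi(0)\sqrt{2/n}$. Their difference is therefore $o(n^{-1/2})$. To conclude, use the Cauchy--Schwarz inequality on $|j-\E X|\le K\sqrt n$ and Chebyshev's inequality outside this range, and let $K\to\infty$.
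\end{proof}

\begin{proof}[Proof of Proposition \ref{mixture}]
Suppose we are given densities $q_B$ for the cluster patterns, depending only on $\mathbf n$ and the colors. Let $Q$ be the law of the pattern obtained by drawing $\mathbf n$ and the colors as above, and then the cluster patterns independently with densities $q_B$. The signs to the left of $B$ are $\mathcal F_B$-measurable. So the chain rule and convexity of relative entropy give
\begin{equation}\label{chain}
D(R_{k,\sigma}\|Q)\le\E\sum_BD(\rho_B\|q_B).
\end{equation}
If $x=0$, take every $q_B=1$. Then $Q=\pi$, which is a mixture of the $P_{k,\eps}$ by stationarity. Lemma \ref{crude} bounds \eqref{chain} by $C(n/k^2+1/k)=o(1)$.

Let $x>0$ and fix $M$. Call $B$ \emph{regular} if $\ell\le M$ and its first site $i$ is at most $n-n^{2/3}$. Write $\Xi_B$ for the function $\sum_j\xi_j$ of the pattern in $B$. Take $q_B=1+g_i\Xi_B/k_B$ for regular clusters, and $q_B=1$ for the others. By Lemma \ref{crude}, the irregular clusters contribute at most $\delta_M+o(1)$ to \eqref{chain}. Here and below $\delta_M$ denotes a quantity that tends to $0$ as $M\to\infty$.

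By Chernoff's bound, the following holds outside an event of probability $O(n^{-2})$: for all $y$ and all $i\le n-n^{2/3}$, pile $y$ has $(1+o(1))(n-i+1)/k$ cards left at time $i$. Assume this, and let $B$ be regular with color $c$. Given $\mathcal F_B$, there are three cases.
\begin{itemize}
\item The labels in $B$ are distinct. Then the pattern has law $\pi$.
\item A label $y$ occurs twice and the others are distinct. For each $y$ of color $c$ this has chance $(1+o(1))\binom\ell2/k_B^2$. The two tied positions form a uniform pair, and a fair tie break would give $\pi$. As in the proof of \eqref{first}, the pattern then has density $1+t_y(i)\Xi_B/\binom\ell2$.
\item The remaining possibilities have total chance $O_M(k^{-2})$.
\end{itemize}
Therefore $\rho_B=1+\bar t_c(i)\Xi_B/k_B+o(1/k)$, uniformly over regular clusters. On the exceptional event we still have $\rho_B\le M!$. Bound $D$ by $\chi^2$, note that $q_B\ge1/2$, and apply part (1) of Lemma \ref{drift}. The regular clusters contribute $o(n/k^2)=o(1)$ to \eqref{chain}. Thus $\|R_{k,\sigma}-Q\|_\tv\le\delta_M+o(1)$.

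By part (2) of Lemma \ref{drift}, we may draw $\mathbf n$ and the colors independently in the definition of $Q$, at a cost of $o(1)$. Fix $\mathbf n$. Choose independent signs $\eps_j$ with means $g_j$, and consider the resulting mixture of the $P_{k,\eps}$. Its colors have the same law as those of $Q$, and given the colors its cluster patterns are independent. By \eqref{first} and $|g_{j+1}-g_j|\le2/k$, the density in a regular cluster is $q_B+O_M(k^{-2})$. In an irregular cluster, \eqref{hell} and convexity bound the squared Hellinger distance from $q_B=1$ by $\ell^4/k_B^2$. Summing over clusters, the squared Hellinger distance between the two laws is at most $\delta_M+o(1)$. Average over $\mathbf n$ and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
The lower bound is part (1) for the identity. For the upper bound, pass to a subsequence with $\sqrt n/k\to x\in[0,\infty]$. There is nothing to prove if $x=\infty$. Otherwise, Proposition \ref{mixture}, convexity and part (1) give
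\[
\max_\sigma\|R_{k,\sigma}-\pi\|_\tv\le\max_\eps\|P_{k,\eps}-\pi\|_\tv+o(1)=\Psi(\sqrt{In}/k)+o(1).\qedhere
\]
\end{proof}

\begin{rem}
We do not have a closed form for $I$. The values $I_2,\dots,I_6\doteq1,\,3,\,5.6,\,8.48,\,11.49$ have differences suggesting $I\approx3.1$, but only $3.06<I\le4$ is proved here. For ordinary shuffles we have found the worst-case profile, not the profile from each individual deck. For runs of $m>2$ cards, Corollary \ref{window} locates the cutoff without giving its shape.
\end{rem}

\end{document}
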